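\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\dflat}{d_{\mathrm{flat}}}
\newcommand{\dnil}{d_{\mathrm{nil}}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\title[Holonomy of flat and almost flat manifolds]{On the holonomy groups of flat and almost flat manifolds}
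\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hillman asked whether the holonomy group of an $n$-dimensional infranilmanifold is always the holonomy group of a flat $n$-manifold. The answer is negative for every $n\geq5$. For infinitely many $n$ we find such a group whose flat manifolds all have dimension greater than $n^{3/2}/30$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main result}

By a theorem of Auslander--Kuranishi, every finite group $G$ is the holonomy group of a closed flat manifold \cite{AK57}. Let $\dflat(G)$ be the least dimension of such a manifold, and let $\dnil(G)\leq\dflat(G)$ be the least dimension of an \emph{infranilmanifold} with holonomy group $G$. Hillman asked whether the holonomy group of an $n$-dimensional infranilmanifold also occurs for a flat $n$-manifold, and observed that it does for $n\leq4$ \cite[Section~9, Question~3]{Hil23}. This amounts to asking whether $\dnil=\dflat$. We show that it fails in all remaining dimensions, and that there is not even a linear bound.

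\begin{thm}\label{main}
\leavevmode
\begin{enumerate}
\item[(a)] For every $n\geq5$ there is a finite group that is the holonomy group of an $n$-dimensional infranilmanifold, but of no closed flat $n$-manifold.
\item[(b)] For every $q=9^k$ with $k\geq1$ there is a finite group $G_q$ with
\[
\dnil(G_q)\leq 6q^2\quad\text{and}\quad\dflat(G_q)>\tfrac12q^3.
\]
In particular $\dflat(G_q)>\frac1{30}\dnil(G_q)^{3/2}$, and $\dflat/\dnil$ is unbounded.
\end{enumerate}
\end{thm}

The definitions and related work are collected in Section~\ref{definitions}.

Both parts come from a central element of $G$ that is a commutator. In a flat manifold such an element forces additional summands of the holonomy representation, and a large group of automorphisms makes these summands large. In an infranilmanifold the same element can act by a translation along a single central circle. To exploit this for part~(b), we lift a finite Heisenberg group, together with a group of automorphisms, to a torsion-free nilpotent group of small rank. The lift comes from a cuspidal representation of $\SL_2(\F_q)$, see Proposition~\ref{lattice}. The examples needed for part~(a) are in the last section.

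\section{Almost flat manifolds}
\label{definitions}

Let $\mathcal N$ be a simply connected nilpotent Lie group and $C\subset\Aut\mathcal N$ a compact subgroup. An \emph{infranilmanifold} is a quotient $X=\Gamma\backslash\mathcal N$ by a torsion-free, discrete and cocompact subgroup $\Gamma\subset\mathcal N\rtimes C$. By the work of Gromov and Ruh these are the \emph{almost flat manifolds} \cite{Gro78,Ruh82}. We use two standard facts, see \cite{Aus60} and \cite[Chapters~2 and~3]{Dek96}.
\begin{enumerate}
\item[(i)] The group $\Gamma\cap\mathcal N$ is the largest nilpotent normal subgroup $\Fitt\Gamma$ of $\Gamma$, and it has finite index. The quotient $\Gamma/\Fitt\Gamma$ is the \emph{holonomy group} of $X$.
\item[(ii)] Every finitely generated, torsion-free, virtually nilpotent group $\Gamma$ is the fundamental group of an infranilmanifold. Its dimension is the Hirsch length of $\Gamma$.
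\end{enumerate}
Closed flat manifolds are the case $\mathcal N=\R^n$. The linear parts of the elements of $\Gamma$ then define a faithful representation of the holonomy group on $\R^n$, the \emph{holonomy representation}. A product with a circle does not change the holonomy group, so $G$ occurs in every dimension from $\dflat(G)$ on for flat manifolds, and from $\dnil(G)$ on for infranilmanifolds.

Hillman noted that the holonomy group of an $n$-dimensional infranilmanifold is the point group of a crystallographic group of dimension at most $n$ \cite[Section~9]{Hil23}. The issue is therefore only torsion-freeness. A positive answer would have carried every lower bound for flat manifolds over to almost flat ones, for example the bound $15$ of Lutowski--Szczepa\'nski for non-solvable holonomy \cite{LuS23}.

The work closest to our examples concerns dimension five. Lee--Szczepa\'nski showed that $24$ is the maximal order of the holonomy group when $\mathcal N$ is the five-dimensional Heisenberg group \cite{LeS01}. Part~(a) uses a manifold that attains this order. We construct it in Proposition~\ref{five} to keep the proof complete, and do not claim that its existence is new.

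\begin{rem}
The holonomy group in (i) belongs to the canonical flat connection on $X$, which has torsion unless $\mathcal N$ is abelian. For non-flat $X$ it differs from the Riemannian holonomy group.
\end{rem}

\section{An obstruction for flat manifolds}

An affine map has a fixed point when $1$ is not an eigenvalue of its linear part. Our lower bounds rest on the following consequence of this familiar fact. Superscripts denote fixed subspaces.

\begin{pro}\label{obstruction}
Let $X$ be a closed flat manifold with holonomy group $G$ and holonomy representation $E$. Let $z\neq1$ be central in $G$, and let $P\subset G$ be a subgroup with $z\in[P,P]$. Then $P$ acts non-trivially on $E^z$.
\end{pro}
\begin{proof}
Write $X=\Gamma\backslash E$. As $z$ is central, both summands of $E=E^z\oplus(1-z)E$ are stable under $G$. Hence the action of $\Gamma$ on $E$ is the product of affine actions on these summands.

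Suppose that $P$ acts trivially on $E^z$. Its preimage $\Gamma_P\subset\Gamma$ then acts on $E^z$ by translations, so $[\Gamma_P,\Gamma_P]$ acts trivially there. Choose $\gamma\in[\Gamma_P,\Gamma_P]$ with image $z$. As $1-z$ is invertible on $(1-z)E$, the element $\gamma$ has a fixed point on this summand too. Thus $\gamma\neq1$ fixes a point of $E$, while $\Gamma$ acts freely.
\end{proof}

\section{Nilpotent covers of finite groups}

For the upper bounds we remove the torsion of $G$ in several independent steps.

\begin{defi}
A \emph{nilpotent cover} of a finite group $G$ is a surjective homomorphism $\Gamma\to G$ whose kernel is finitely generated, torsion-free and nilpotent. Its \emph{rank} is the Hirsch length of $\Gamma$. It \emph{frees} an element $g\in G$ if all preimages of $g$ have infinite order.
\end{defi}

The set of freed elements is closed under conjugation. If $G\to\bar G$ is surjective, then a nilpotent cover of $\bar G$ pulls back to one of $G$ of the same rank. The pullback frees every element whose image in $\bar G$ is freed.

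\begin{lem}[Fiber products]\label{product}
Let $G$ have a faithful rational representation of degree $n_0$ and nilpotent covers of ranks $n_1,\ldots,n_s$. If each element of prime order is freed by one of these covers, then $\dnil(G)\leq n_0+n_1+\ldots+n_s$.
\end{lem}
\begin{proof}
Let $L_0$ be a $G$-stable lattice in the representation. Let $\Gamma$ be the fiber product over $G$ of $L_0\rtimes G$ and the given covers. The kernel $N$ of $\Gamma\to G$ is the product of $L_0$ and the $s$ given kernels. It is torsion-free and nilpotent of Hirsch length $n_0+\ldots+n_s$.

An element of prime order in $\Gamma$ would map to an element $g\in G$ of prime order. Its components would be preimages of $g$ of finite order in all the covers. So $\Gamma$ is torsion-free.

The nilpotent group $\Fitt\Gamma$ contains $N\supset L_0$, so its elements act unipotently on $L_0$ by conjugation. They also act with finite order, hence trivially. As $G$ is faithful on $L_0$, we get $\Fitt\Gamma=N$. Now apply (i) and (ii).
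\end{proof}

The next construction is classical in the theory of flat manifolds, cf.\ \cite{Vas70}.

\begin{lem}[Induced covers]\label{induced}
Let $A\subset G$ be a subgroup and $\lambda\colon A\to\Q/\Z$ a homomorphism. Then $G$ has a nilpotent cover of rank $[G:A]$ that frees all conjugates of the elements of $A\setminus\ker\lambda$.
\end{lem}
\begin{proof}
View $\lambda$ as a class in $\mathrm H^2(A,\Z)\cong\operatorname{Hom}(A,\Q/\Z)$. By Shapiro's lemma there is an $\alpha\in\mathrm H^2(G,\Z[G/A])$ that gives $\lambda$ after restriction to $A$ and projection to the coefficient of the trivial coset. Take the extension of $G$ by $\Z[G/A]$ with class $\alpha$. If $g\in A$ has a preimage of finite order, then the extension splits over $\langle g\rangle$, because its kernel is torsion-free. Hence $\alpha$ vanishes on $\langle g\rangle$, and so does $\lambda$.
\end{proof}

\begin{cor}\label{sl2}
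Let $q>3$ be a power of $3$. Then $\SL_2(\F_q)$ has three nilpotent covers of total rank $3q^2-1$ that together free all elements of prime order.
\end{cor}
\begin{proof}
Every semisimple element is conjugate into a split or a non-split maximal torus. These are cyclic of index $q(q+1)$ and $q(q-1)$. We apply Lemma~\ref{induced} to each of them with an injective $\lambda$.

The other elements of prime order are conjugate into the group $U\cong\F_q$ of upper unitriangular matrices, which has index $q^2-1$. We apply Lemma~\ref{induced} to any $\lambda\neq0$ on $U$. Conjugation by diagonal matrices multiplies $U$ by the non-zero squares. So every class of elements of order $3$ meets $U$ in at least $\frac12(q-1)>\frac13q=|\ker\lambda|$ elements, and is freed.
\end{proof}

\section{Heisenberg groups with large orbits}
\label{heisenberg}

In this section $q=9^k$ with $k\geq1$. We put $F=\F_{q^2}$ and write $\bar a=a^q$ for $a\in F$.

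\subsection*{The groups}
On $V=F^2$ consider the forms
\[
h(x,y)=x_1\bar y_2-x_2\bar y_1\quad\text{and}\quad\omega(x,y)=\Tr_{F/\F_3}h(x,y).
\]
The first is non-degenerate and skew-Hermitian, so the second is a symplectic form on $V$ as an $\F_3$-vector space. Let $S=\SL_2(\F_q)$, and let $R\subset F^\times$ be the subgroup of order $\frac12(q+1)$. This order is odd, hence prime to $q-1$, so $R\cap\F_q^\times=1$. The group $H=S\times R$ acts faithfully on $V$, with $R$ acting by scalars, and it preserves $h$ and $\omega$.

Let $P$ be the Heisenberg group $V\times\F_3$ with the product
\[
(x,s)(y,t)=(x+y,\;s+t+\omega(x,y)).
\]
Its center and its commutator subgroup both equal $\F_3$. The group $\Sp(V,\omega)$ acts on $P$ through the first coordinate, and we define
\[
G_q=P\rtimes H.
\]

\begin{lem}[Flat manifolds with holonomy $G_q$]\label{lower}
We have $\dflat(G_q)\geq\frac12(q+1)(q^2-1)$.
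\end{lem}
\begin{proof}
We first bound the $H$-orbit of a vector $x\neq0$ in $V$. If $x_1,x_2$ are linearly independent over $\F_q$, then the stabilizer of $x$ in $S$ is trivial, and the orbit has at least $q(q^2-1)$ elements. Otherwise $x\in c\,\F_q^2$ for some $c\in F^\times$. Then the orbit consists of the vectors $\rho cu$ with $\rho\in R$ and $0\neq u\in\F_q^2$. They are pairwise distinct, as $R\cap\F_q^\times=1$. In both cases the orbit has at least $\frac12(q+1)(q^2-1)$ elements. The form $\omega$ identifies $V$ equivariantly with its character group, so the same bound holds for the orbits of non-trivial characters of $V$.

Let $E$ be the holonomy representation of a closed flat manifold with holonomy group $G_q$. A generator $z$ of $[P,P]$ is central in $G_q$. By Proposition~\ref{obstruction} the group $V=P/\langle z\rangle$ acts non-trivially on $E^z$. So $E^z\otimes\C$ contains a non-trivial character of $V$, and with it the whole $H$-orbit of this character.
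\end{proof}

\begin{lem}[The Weil representation]\label{weil}
The group $G_q$ has a faithful rational representation of degree $2q^2$.
\end{lem}
\begin{proof}
The group $P$ has exponent $3$ and order $3q^4$. Its Schr\"odinger representation is faithful and absolutely irreducible of degree $q^2$. It is induced from a linear character of a subgroup, so we may write it with matrices over $\Q(\zeta_3)$. Over $\C$ it extends to $P\rtimes\Sp(V,\omega)$ \cite[Section~2]{Ger77}. Two extensions differ by a linear character of the perfect group $\Sp(V,\omega)\cong\Sp_{8k}(\F_3)$, so there is only one. Its matrices are therefore fixed by $\Aut(\C/\Q(\zeta_3))$ and have entries in $\Q(\zeta_3)$.

The kernel of the extension meets $P$ trivially, so it centralizes $P$. The centralizer of $P$ in $P\rtimes\Sp(V,\omega)$ is the center of $P$, so the kernel is trivial. It remains to restrict to $G_q$ and to restrict scalars to $\Q$.
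\end{proof}

\subsection*{A cuspidal representation}
Let $K=\Q(\zeta_3,\zeta_{q+1})$. As $q+1$ is even and prime to $3$, we have $[K:\Q]=2\varphi(q+1)\leq q+1$. Let $\cO$ be the localization of the ring of integers of $K$ at a prime above $3$, and let $\fp$ be its maximal ideal. The order of $3$ modulo $q+1$ is $4k$, so we may identify $\cO/\fp$ with $F$.

On $\Q(\zeta_{q+1})$ complex conjugation is the power $\zeta_{q+1}\mapsto\zeta_{q+1}^q$ of the Frobenius at $3$, and $K$ is totally ramified over this field at $\fp$. Hence complex conjugation preserves $\cO$ and induces $a\mapsto\bar a$ on $F$. We extend $\fp$ to a place of $\overline\Q$ and write $\hat a$ for the root of unity of order prime to $3$ that lifts $a\in F^\times$. If $a^{q+1}=1$, then $\hat a\in\cO$.

The character $a\mapsto\hat a^3$ of the group $\{a\in F: a^{q+1}=1\}$ has order greater than $2$. It therefore determines an irreducible cuspidal character $\chi$ of $S$, with the following values \cite[Chapter~5]{Bon11}.
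\[
\begin{array}{l|l}
g&\chi(g)\\\hline
\pm1&\pm(q-1)\\
\pm u,\text{ with $u\neq1$ unipotent}&\mp1\\
\text{eigenvalues $a^{\pm1}\neq\pm1$, with $a^{q-1}=1$}&0\\
\text{eigenvalues $a^{\pm1}\neq\pm1$, with $a^{q+1}=1$}&-\hat a^3-\hat a^{-3}
\end{array}
\]
The restriction of $\chi$ to the unitriangular group $U$ contains each non-trivial character once. So $\chi$ occurs with multiplicity one in an induced representation that is defined over $\Q(\zeta_3)$. As its values lie in $K$, it is the character of a $KS$-module $W$ with $\dim_KW=q-1$.

The reductions of cuspidal characters are well known. We verify the one fact that we need.

\begin{lem}\label{once}
For every $S$-stable $\cO$-lattice $M\subset W$, the absolutely simple $FS$-module $V$ occurs exactly once as a composition factor of $M/\fp M$.
\end{lem}
\begin{proof}
On an element with eigenvalues $a^{\pm1}\neq\pm1$, the Brauer character of $V\oplus\Sym^{q-4}V$ takes the value
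\[
\frac{\hat a^{2}-\hat a^{-2}+\hat a^{q-3}-\hat a^{3-q}}{\hat a-\hat a^{-1}}.
\]
This is $0$ if $a^{q-1}=1$, and $-\hat a^3-\hat a^{-3}$ if $a^{q+1}=1$. The value on $\pm1$ is $\pm(q-1)$. So $M/\fp M$ and $V\oplus\Sym^{q-4}V$ have the same composition factors. We show that $V$ does not occur in the second summand.

Let $L(j)$ be the simple module of highest weight $j$ for the algebraic group $\SL_2$ in characteristic $3$, and let $(\cdot)^{[1]}$ denote the Frobenius twist. The map
\[
\Sym^2V\otimes(\Sym^{q/3-2}V)^{[1]}\longrightarrow\Sym^{q-4}V,\qquad f\otimes g\longmapsto fg^3,
\]
is $\SL_2$-equivariant and bijective on monomials. We have $\Sym^2V=L(2)$. By Steinberg's tensor product theorem, the composition factors of $\Sym^{q-4}V$ for $\SL_2$ thus have the form $L(2)\otimes L(j)^{[1]}=L(2+3j)$ with $2+3j\leq q-4$. Simple modules of highest weight less than $q$ stay simple on $S$ by Steinberg's restriction theorem; see \cite{Ste63} for both theorems. All these factors have dimension divisible by $3$, so none is $V$.
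\end{proof}

\subsection*{Lifting the Heisenberg group}
A permutation lattice that maps onto $V$ has rank at least $\frac12q^3$, by the orbit count in Lemma~\ref{lower}. The cuspidal representation gives a much smaller lattice. The reason is that its coefficient field already contains the roots of unity through which $R$ has to act.

\begin{pro}\label{lattice}
There are a $\Z H$-lattice $L$ of rank at most $q^2-1$, an equivariant surjection $\pi\colon L\to V$ and an $H$-invariant bilinear form $b\colon L\times L\to\Z$ with
\[
b(x,y)\bmod 3=\omega(\pi x,\pi y)\quad\text{for all }x,y\in L.
\]
\end{pro}
\begin{proof}
We first find a lattice in $W$ whose only simple quotient is $V$. This is a standard device that goes back to Thompson \cite{Tho67}. Fix an $S$-stable $\cO$-lattice $M_0\subset W$, and consider the $S$-stable sublattices $M'$ such that $V$ is not a composition factor of $M_0/M'$. By Lemma~\ref{once}, none of them lies in $\fp M_0$. As $W$ is absolutely irreducible, the image of $\cO S$ in $\End_\cO(M_0)$ contains $\fp^e\End_\cO(M_0)$ for some $e$. Hence every $M'$ contains $\fp^eM_0$, and we can choose a minimal one, $M$. By minimality each simple quotient of $M$ is isomorphic to $V$. Lemma~\ref{once} then shows that $M/\fp M$ has a unique maximal submodule. Let $\pi\colon M\to V$ be the corresponding quotient map.

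Next we lift $h$. Take an $S$-invariant positive definite Hermitian form on $W$ and multiply it by some $c\in K^\times$, so that its values on $M\times M$ generate the ideal $\cO$. The resulting sesquilinear form $\tilde h$ satisfies $\tilde h(y,x)=(c/\bar c)\,\overline{\tilde h(x,y)}$, where $c/\bar c\in\cO^\times$. So its reduction to $M/\fp M$ is non-zero, and the left and right radicals of the reduction agree. Let $Y\neq0$ be the quotient by this radical. It has a unique maximal submodule $Y'$, and $\pi$ induces $Y/Y'\cong V$.

The orthogonal complement $Y'^\perp\subset Y$ is the conjugate dual of $V$, which is isomorphic to $V$ by means of $h$. As $V$ occurs only once in $Y$, the submodule $Y'^\perp$ is not contained in $Y'$. Therefore $Y'^\perp=Y$ and $Y'=0$. This shows that the reduction of $\tilde h$ comes from a non-zero invariant sesquilinear form on $V$. By Schur's lemma that form is a multiple of $h$. After multiplying $\tilde h$ by a unit we have
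\[
\tilde h(x,y)\bmod\fp=h(\pi x,\pi y)\quad\text{for all }x,y\in M.
\]

Let $\rho\in R$ act on $M$ as the scalar $\hat\rho$. Then $H$ acts on $M$, the form $\tilde h$ is $H$-invariant and $\pi$ is $H$-equivariant. Let $L$ be the $\Z H$-submodule generated by a finite subset of $M$ that maps onto $V$. It is free over $\Z$ of rank at most $\dim_\Q W\leq(q-1)(q+1)$. The values of $\tilde h$ on $L\times L$ generate a finitely generated, hence free, additive subgroup $A\subset\cO$. So the composition $A\to F\to\F_3$ of reduction and trace lifts to a homomorphism $\ell\colon A\to\Z$. We set $b=\ell\circ\tilde h$.
\end{proof}

\begin{cor}\label{cover}
The group $G_q$ has a nilpotent cover of rank at most $q^2$ that frees every non-trivial element of $P$.
\end{cor}
\begin{proof}
Let $N$ be the set $L\times\Z$ with the product $(x,s)(y,t)=(x+y,\,s+t+b(x,y))$. It is a central extension of $L$ by $\Z$, so it is torsion-free and nilpotent of Hirsch length at most $q^2$. As $b$ is invariant, $H$ acts on $N$ through the first coordinate. The map $(x,s)\mapsto(\pi x,\,s\bmod3)$ is an equivariant surjective homomorphism $N\to P$. It induces a nilpotent cover $N\rtimes H\to G_q$, in which the preimage of $P$ is the torsion-free group $N$.
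\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
An element of prime order in $G_q$ lies in $P$, or has an image of prime order in $S$, or has a non-trivial image in $R$. In the first case it is freed by the cover from Corollary~\ref{cover}. In the second case it is freed by the pullback of one of the covers from Corollary~\ref{sl2}. In the third case it is freed by the pullback of a surjection $\Z\to R$. With Lemmas~\ref{product} and~\ref{weil} we obtain
\[
\dnil(G_q)\leq2q^2+q^2+(3q^2-1)+1=6q^2.
\]
Lemma~\ref{lower} gives $\dflat(G_q)\geq\frac12(q^3+q^2-q-1)>\frac12q^3$. The remaining assertions follow from $6^{3/2}<15$ and $\dflat(G_q)/\dnil(G_q)>q/12$.
\end{proof}

\begin{rem}
We do not know whether the exponent $\frac32$ can be increased by using other groups.
\end{rem}

\section{Examples in every dimension from five on}
\label{examples}

Let $\Lambda\subset\HH$ be the ring of Hurwitz quaternions. Its unit group is the binary tetrahedral group $B=Q_8\rtimes\langle w\rangle\cong\SL_2(\F_3)$, where $w^2+w+1=0$. The subgroups of $B$ that do not contain $Q_8$ are cyclic, and the normalizer of $\langle w\rangle$ is $\langle-w\rangle$. For $m\geq0$ we put $B_m=B\times(\Z/2)^m$.

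\begin{lem}\label{small}
We have $\dflat(B_m)\geq\max(8,\,m+7)$.
\end{lem}
\begin{proof}
Let $\Gamma$ be the fundamental group of a closed flat manifold with holonomy group $B_m$, translation lattice $L$ and holonomy representation $E=L\otimes\R$. Decompose $E$ into irreducible summands, and let $z$ be the element $-1$ of $Q_8$. We exhibit three different summands.

As $E$ is faithful, $z$ acts as $-1$ on some summand $E_1$. This is a module over $\HH$, so $\dim E_1\geq4$. By Proposition~\ref{obstruction} there is a summand $E_2\subset E^z$ on which $Q_8$ acts non-trivially. As $w$ permutes the three non-trivial characters of $Q_8/\langle z\rangle$ cyclically, $\dim E_2\geq3$.

Finally there is a trivial summand $E_3$. This is a case of the criterion of Hiller--Sah \cite{HS86}, which we can check directly. The Sylow $2$-subgroup $D$ of $B_m$ is normal of index $3$. So the $3$-part of $\mathrm H^2(B_m,L)$ equals $\mathrm H^2(B_m/D,L^D)$, which is a quotient of $L^{B_m}$. If $L^{B_m}$ were zero, the extension $\Gamma$ would split over $\langle w\rangle$ and have torsion.

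These three summands give $\dim E\geq8$. The center of $B_m$ is $(\Z/2)^{m+1}$ and acts on each summand through a sign character. By faithfulness at least $m+1$ of these characters are non-trivial. Hence there are at least $m-1$ summands besides $E_1,E_2,E_3$, and $\dim E\geq m+7$.
\end{proof}

The five-dimensional example is a Seifert circle bundle over a torus quotient. The action on the torus is among those classified by Fujiki \cite{Fuj88}.

\begin{pro}\label{five}
There is a five-dimensional infranilmanifold with holonomy group $B$.
\end{pro}
\begin{proof}
We start with an affine action of $B$ on $T=\HH/\Lambda$ that has cyclic stabilizers. Left multiplication is a linear action on $T$. On the group $T[2]$ of $2$-torsion points $w$ fixes only $0$, while the $2$-group $Q_8$ fixes a non-zero $w$-stable subspace. So $T[2]^{Q_8}$ contains the two-dimensional simple $\F_2\langle w\rangle$-module, which is isomorphic to $Q_8/\{\pm1\}$. We obtain a non-zero $w$-equivariant homomorphism $t\colon Q_8\to T[2]^{Q_8}$ with $t(-1)=0$. It extends to a cocycle on $B$ by $t(aw^j)=t(a)$ for $a\in Q_8$. From now on $B$ acts by $g\ast x=gx+t(g)$.

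Suppose that $Q_8$ has a fixed point. Its fixed points are fixed by $-1$, so they form a coset of $T[2]^{Q_8}$ in $T[2]$. This coset is stable under $w$, and its cardinality is a power of $2$. It therefore contains a fixed point of $w$, which must be $0$. This contradicts $t\neq0$. Hence all stabilizers are cyclic.

For $g\neq1$ the quaternion $g-1$ is invertible, so $g$ has finitely many fixed points. The element $w$ has $|w-1|^4=9$ of them. If $w$ fixes both $x$ and $g\ast x$, then $g$ normalizes $\langle w\rangle$, because stabilizers are cyclic, and so $g\ast x=\pm x$. Thus at least five orbits have stabilizers of order divisible by $3$.

Let $\Delta$ be the group of all lifts of these affine maps to $\HH$. It is an extension of $B$ by $\Lambda$. The coinvariants of $B$ on $\Lambda$ are killed by $2$, as $-1\in B$, and by $3$, as $1+w+w^2=0$. Hence $\Delta^{ab}=B^{ab}=\Z/3$.

Remove from $T$ small open balls of equal radius around the points with non-trivial stabilizer, and let $X$ be the quotient of the rest by $B$. It is a compact oriented $4$-manifold, whose boundary components are lens spaces $\Sigma_i=S^3/\Delta_i$. Here the $\Delta_i$ represent the conjugacy classes of non-trivial point stabilizers in $\Delta$. The universal covering of $X$ is the complement of a locally finite family of disjoint balls in $\HH$, so it is $2$-connected. Therefore $\pi_1(X)=\Delta$, and we have compatible identifications
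\[
\mathrm H^2(X,\Z)=\mathrm H^2(\Delta,\Z)\quad\text{and}\quad\mathrm H^2(\Sigma_i,\Z)=\mathrm H^2(\Delta_i,\Z).
\]

Choose generators $\gamma_i$ of $\mathrm H_1(\Sigma_i,\Z)=\Delta_i$. The image of $\gamma_i$ in $\mathrm H_1(X,\Z)=\Z/3$ is $\pm1$ if $3$ divides $|\Delta_i|$, and $0$ otherwise. The first case occurs at least twice, so after changing signs we may assume that $\sum\gamma_i$ vanishes in $\mathrm H_1(X,\Z)$. It is then the boundary of a class in $\mathrm H_2(X,\partial X;\Z)$. The Lefschetz dual $e\in\mathrm H^2(\Delta,\Z)$ of this class restricts on $\Sigma_i$ to the Poincar\'e dual of $\pm\gamma_i$, hence to a generator of $\mathrm H^2(\Delta_i,\Z)$.

Let $\Gamma$ be the central extension of $\Delta$ by $\Z$ with class $e$. By the choice of $e$, the preimage of each $\Delta_i$ is infinite cyclic. Every finite subgroup of $\Delta$ fixes a point and is thus conjugate into some $\Delta_i$. So $\Gamma$ is torsion-free. The preimage $N$ of $\Lambda$ is nilpotent of Hirsch length $5$, and $\Gamma/N=B$ acts faithfully on $N/\Z=\Lambda$. As in Lemma~\ref{product} this implies $N=\Fitt\Gamma$, and we conclude by (i) and (ii).
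\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
By Proposition~\ref{five} and Lemma~\ref{small} we have $\dnil(B)\leq5$ and $\dflat(B)\geq8$. This settles $n=5,6,7$.

For $n\geq8$ put $m=n-6$. For $1\leq i\leq m$ let $\sigma_i$ be the map of $\R^{m+1}/\Z^{m+1}$ that adds $\frac12$ to the $i$-th coordinate and changes the sign of the next one. These maps are commuting involutions. Their product over a non-empty set $I$ of indices adds $\frac12$ to the coordinate $\min I$, so they generate a free action of $(\Z/2)^m$. The quotient is a flat manifold of dimension $m+1$ with holonomy group $(\Z/2)^m$. Its product with the manifold from Proposition~\ref{five} is an $n$-dimensional infranilmanifold with holonomy group $B_m$. By Lemma~\ref{small} we have $\dflat(B_m)\geq n+1$.
\end{proof}

\end{document}
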